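\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\ED}{\mathsf{ED}}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\Read}{\mathsf{Read}}
\newcommand{\Fetch}{\mathsf{Fetch}}
\newcommand{\Arr}{\mathsf{Arr}}

\title{Locally Decodable Codes for Insertions and Deletions\\
with $\tO(\log^{3/2} n)$ Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many bits must be read to recover one bit of an $n$-bit message after a
constant fraction of its encoding has suffered insertions and deletions? Blocki,
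Cheng, Grigorescu, Li, Zheng and Zhu showed that $\Omega(\log n/\log\log n)$
queries are needed at quasi-polynomial length. The published constructions
compile a code for Hamming errors and use $(\log n)^{5+o(1)}$ queries.

We construct binary codes of quasi-polynomial length that need only
$\log^{3/2} n\cdot(\log\log n)^{O(1)}$ queries. This is below $\log^2 n$, the
cost of one binary search for each query of a Reed--Muller decoder.

The decoder performs $(\log\log n)^{O(1)}$ expensive searches. All its other
searches stay close together and are therefore cheap. We arrange this with a
degree-reduction identity, which builds on recent work of Ball, Podolskii and
Prior on private simultaneous messages. We also give a search procedure whose
cost is essentially the logarithm of the distance it travels.
\end{abstract}

\section{Introduction}

A locally decodable code (LDC) lets a receiver recover any one bit of a message
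by reading a few positions of a corrupted codeword \cite{KT00,Yek12}. For Hamming
errors a constant number of queries is enough. The Hadamard code uses two, and
three queries allow subexponential length \cite{Yek08,Efr12,BPP26}.

Insertions and deletions (\emph{insdels}) \cite{Lev66} add a new difficulty,
because the receiver no longer knows where a given symbol of the codeword is.
Ostrovsky and Paskin-Cherniavsky \cite{OP15} introduced LDCs for this channel and
gave a compiler from Hamming LDCs. Block, Blocki, Grigorescu, Kulkarni and Zhu
\cite{BBGKZ20} gave another compiler, which multiplies the number of queries by
$O(\log^4 m)$ for codewords of length $m$. Applied to Reed--Muller codes with
$O(\log n)$ queries, it gives locality $(\log n)^{5+o(1)}$. To our knowledge this
is the best published bound at any length.

In the other direction, Blocki, Cheng, Grigorescu, Li, Zheng and Zhu
\cite{BCGLZZ21} proved that for constant error parameters and $q\ge3$, a
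$q$-query binary insdel LDC satisfies
\begin{equation}\label{eq:lb}
\log m=\Omega\bigl(n^{1/(2q-3)}/q^2\bigr).
\end{equation}
Hence quasi-polynomial length requires $q=\Omega(\log n/\log\log n)$. They
pointed out a phase transition in the polylogarithmic regime, where short codes
first become possible. Gupta \cite{Gup24} later ruled out constant locality at
every length. This paper asks how few queries suffice. We use the definition of
\cite{BCGLZZ21}, in which $\ED$ counts insertions and deletions.

\begin{definition}[Insdel LDC]
A map $\Enc\colon\{0,1\}^n\to\{0,1\}^m$ is a \emph{$(q,\delta,\eps)$ insdel LDC}
if some randomized algorithm $\Dec$ has the following property. Let
$f\in\{0,1\}^n$, $x\in[n]$ and $y\in\{0,1\}^{m'}$, with
$\ED(\Enc(f),y)\le2\delta m$. Given $x$ and $m'$, the algorithm reads at most $q$
bits of $y$, possibly adaptively, and outputs the $x$-th bit of $f$ with
probability at least $\frac12+\eps$.
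\end{definition}

Throughout, $k=\lceil\log n\rceil$ is sufficiently large, and $\tO(\cdot)$ hides
factors $(\log k)^{O(1)}=(\log\log n)^{O(1)}$.

\subsection{Our results}

\begin{theorem}\label{thm:main}
There is an absolute constant $\delta>0$ such that, for all large $n$, there is a
binary $(q,\delta,2/5)$ insdel LDC with
\[
q=\tO(\log^{3/2}n)\qquad\text{and}\qquad m=\exp\bigl(\tO(\log^{3/2}n)\bigr).
\]
\end{theorem}

Together with \eqref{eq:lb}, this places the optimal locality at quasi-polynomial
length between $(\log n)^{1-o(1)}$ and $(\log n)^{3/2+o(1)}$. We do not close the
remaining gap. Theorem~\ref{thm:main} is the case $D=\lceil\sqrt k\rceil$ of a
tradeoff.

\begin{theorem}\label{thm:tradeoff}
There is an absolute constant $\delta>0$ such that, for every integer $D$ with
$\sqrt k\le D<k$, there is a binary $(q,\delta,2/5)$ insdel LDC with $q=\tO(kD)$
and $\log m=\tO(k^2/D)$.
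\end{theorem}

Speeding up each lookup of the existing compilers would not give this bound. A
binary search takes about $\log m$ probes, and the usual Reed--Muller decoders
have $q\log m=\Omega(\log^2n)$ for every choice of degree and number of
variables. We need a different code. It comes from the following identity, which
does not involve insdels.

\begin{theorem}\label{thm:decomp}
Let $\F$ be the field with $2^s$ elements, where $s=\lceil\log k\rceil+3$, and
let $16s\le D<k$. There are $t=O(\log^2k)$, lengths $K_1,\dots,K_t$ with sum
$K=O(k^2\log^4k/D)$, and a permutation $\pi_j(x,\cdot)$ of $\F_2^{K_j}$ for each
$j\in[t]$ and $x\in\F_2^k$, such that the following holds. For every
$f\colon\F_2^k\to\F$ there are $\F$-valued functions $A_1,\dots,A_t$ and
multilinear polynomials $P_\rho$ over $\F$ of degree at most $D$ with
\begin{equation}\label{eq:decomp}
f(x)=\sum_{j=1}^t A_j\bigl(\rho_1,\dots,\rho_{j-1},\pi_j(x,\rho_j)\bigr)+P_\rho(x)
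\end{equation}
for all $x\in\F_2^k$ and all
$\rho=(\rho_1,\dots,\rho_t)\in\F_2^{K_1}\times\dots\times\F_2^{K_t}$.
\end{theorem}

\subsection{Overview of techniques}

\paragraph{Paying for distance.}
Think of the codeword as an array whose entries carry their own addresses.
Reaching a prescribed entry from scratch costs about one probe per address bit.
But once one entry has been found, an entry whose address differs only in the
last $\ell$ bits should cost about $\ell$ probes. We realize this cost up to
factors polylogarithmic in the address length. In particular, a probe cannot
afford to read a whole address. Each address is therefore stored in a small
insdel LDC of its own, and a probe extracts just the $11$ address bits that
matter at the current scale.

\paragraph{The code.}
View the message as a function $f$ on $\F_2^k$, and pick $\rho$ at random. By
\eqref{eq:decomp}, $f(x)$ is the sum of $t$ table entries at uniformly
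distributed addresses and the value $P_\rho(x)$. The $t$ lookups cost
$\tO(K)=\tO(k^2/D)$ in total. We store the Reed--Muller encoding of each $P_\rho$
contiguously. Finding it costs $\tO(K)$ once. After that, the $2D$ points of a
random line through $x$ cost only $\tO(k)$ each. The total is $\tO(k^2/D+kD)$,
and the two terms balance at $D=\sqrt k$.

\paragraph{Reducing the degree.}
The outline of one reduction step comes from Ball, Podolskii and Prior
\cite{BPP26}. One party, the referee, sees $u=x+\alpha$ for a hidden mask
$\alpha$. It also sees one-time-padded products of bits of $u$ with hidden bits.
From these it computes a value that differs from $f(x)$ by a polynomial of
smaller degree in $u$. In \cite{BPP26} the pads of one step become hidden bits of
the next, and the total size is $k^{O(\log k)}$. We make two changes.

First, each step has a new referee, who is given all the earlier randomness. Then
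only $k$ bits are hidden in each step.

Second, we split an error-correcting encoding of $\alpha$ into about $D/\log k$
short labels. Each bit of $u$ is multiplied by only $O(\log k)$ of these labels.
The referee formally runs the decoder of this error-correcting code. In the
resulting expansion, every label that is replaced by its pad lowers the degree by
one. Terms in which some but few labels are replaced cancel, because the decoder
corrects them. So the degree drops by $\Omega(D/\log k)$, at a cost of
$\tO(k^2/D)$ bits.

\subsection{Open questions}

\paragraph{The optimal exponent.} Is locality $\tO(\log n)$ possible? Our cost is
$\tO(K+kD)$, so it would be enough to prove Theorem~\ref{thm:decomp} with
$K=\tO(k)$ and $D=\tO(1)$.

\paragraph{Polynomial length and local correction.} Our codes have
superpolynomial length, and we give no local corrector for them. It would be
interesting to go below $\log^2n$ queries with either of these additional
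properties.

\subsection{Further discussion about related work}

The work \cite{BPP26} obtains three-query Hamming LDCs with
$\log m=(\log n)^{O(\log\log n)}$. This is too long to help when lookups are done
by binary search. That paper also has a characteristic-two variant that works
with blocks of $O(\log k)$ coordinates, as we do. Our proofs are self-contained.

Storing addresses in the codeword and searching for them is the approach of
\cite{OP15,BBGKZ20}, which build on \cite{SZ99}. Our good positions are a version
of the locally good blocks of \cite{BBGKZ20}, a notion that goes back to
\cite{EGS75}. Blocki and Zhang \cite{BZ25} amortize a search over a consecutive
interval of queries. Our queries are not consecutive, and the cost we need is
that of finger search \cite{BY76}. Decoding along random lines \cite{BF90} and
the sampling property of direct products \cite{IJKW10} are standard.

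\subsection{Organization}
Section~\ref{sec:prelim} collects preliminaries. Section~\ref{sec:degree} proves
Theorem~\ref{thm:decomp}. Section~\ref{sec:search} develops the search procedure,
and Section~\ref{sec:code} proves Theorem~\ref{thm:tradeoff}.

\section{Notation and Preliminary Lemmas}\label{sec:prelim}

Logarithms are to base $2$. If $\F$ has characteristic two, we identify a
function $\F_2^k\to\F$ with the unique multilinear polynomial that agrees with
it. Its degree does not change under the substitution $x\mapsto x+\alpha$. We
write $u_S=\prod_{i\in S}u_i$, and $[\mathcal E]\in\{0,1\}$ for the indicator of
a statement $\mathcal E$.

\begin{lemma}[Line decoding]\label{lem:line}
Let $P$ be a polynomial over $\F$ in $r$ variables of degree at most $D$, where
$2\le 2D<|\F|$. Fix $x\in\F^r$ and distinct nonzero
$\lambda_1,\dots,\lambda_{2D}\in\F$. For uniform $v\in\F^r$, each point
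$x+\lambda_lv$ is uniform. Moreover, $P(x)$ can be computed from claimed values
of $P$ at these points if fewer than a quarter of them are wrong.
\end{lemma}
\begin{proof}
The polynomial $\lambda\mapsto P(x+\lambda v)$ has degree at most $D$. Two
distinct polynomials of degree at most $D$ differ on at least half of the
$\lambda_l$.
\end{proof}

\paragraph{Alignments.}
An \emph{alignment} of two bi-infinite words $c,y\in\{0,1\}^{\Z}$ consists of a
nondecreasing map $\varphi\colon\Z\to\Z$ and a map $e\colon\Z\to\Z_{\ge0}$ such
that
\begin{equation}\label{eq:align}
\ED\bigl(c[X,X'),\,y[\varphi(X),\varphi(X'))\bigr)\le e([X,X'))
\qquad\text{for all }X\le X'.
\end{equation}
Here $e(I)=\sum_{X\in I}e(X)$. Capital letters denote positions in $c$.

Suppose that finite words $c$ and $y$, indexed from $0$, satisfy $|c|=m$ and
$\ED(c,y)\le2\delta m$. Fix an optimal edit script, and extend both words and the
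script periodically. Let $e(X)$ count the deletion of $c_X$, if any, and the
insertions between $c_X$ and $c_{X+1}$. Let $\varphi(X)$ be the position in $y$
reached just before the script processes $c_X$. This is an alignment. It
satisfies
\begin{equation}\label{eq:periodic}
e\text{ is $m$-periodic},\qquad e([0,m))\le2\delta m,\qquad
|\varphi(X)-X|\le2\delta m\ \text{ for }0\le X<m.
\end{equation}
A decoder that knows $|y|$ can query the periodic extension of $y$.

\begin{definition}
Let $0<\theta<1$. A position $X$ is \emph{$\theta$-good} if
$e([X-r,X+r])\le\theta r$ for every integer $r\ge1$. Otherwise it is
\emph{$\theta$-bad}.
\end{definition}

\begin{lemma}\label{lem:good}
Every alignment has the following properties.
\begin{enumerate}
\item If $X$ is $\theta$-good, then
$|\varphi(X')-\varphi(X)-(X'-X)|\le\theta|X'-X|$ for all $X'$. In particular,
$\varphi$ is injective on the $\theta$-good positions.
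\item If $X$ is $\theta'$-good and $\theta'\le\theta/2$, then for every integer
$R\ge1$ at most $12\theta'R/\theta$ positions of $[X-R,X+R]$ are $\theta$-bad.
\item If \eqref{eq:periodic} holds and $\delta\le\theta/8$, then at most
$36\delta m/\theta$ positions of $[0,m)$ are $\theta$-bad.
\end{enumerate}
\end{lemma}
\begin{proof}
The first item follows by comparing lengths in \eqref{eq:align}.

Each $\theta$-bad position $X'$ has a \emph{witness} $J=[X'-r,X'+r]$ with
$e(J)>\theta r\ge\theta|J|/3$. Take a finite set of bad positions whose witnesses
all lie in an interval $I$. A minimal subfamily of these witnesses with the same
union covers each point at most twice. So the set has at most $6e(I)/\theta$
elements.

For the second item, let $|X'-X|\le R$ and $r\ge R$. Then
$[X'-r,X'+r]\subseteq[X-2r,X+2r]$, and this interval has weight at most
$2\theta'r\le\theta r$. Hence all witnesses lie in $I=[X-2R,X+2R]$, and
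$e(I)\le2\theta'R$.

For the third item, an interval of radius $r\ge m$ is covered by at most $4r/m$
periods. Its weight is thus at most $8\delta r\le\theta r$. Hence all witnesses
lie in $I=[-m,2m)$, and $e(I)\le6\delta m$.
\end{proof}

\section{Degree Reduction}\label{sec:degree}

In this section $s=\lceil\log k\rceil+3\ge6$, and $\F$ is the field with
$2^s\ge8k$ elements. Theorem~\ref{thm:decomp} follows by iterating one step.

\begin{lemma}\label{lem:step}
Let $16s\le D\le k$. There are $K'=O(k^2\log^2k/D)$ and a map
$\Phi\colon\F_2^k\times\F_2^k\to\F_2^{K'}$ with the following property. For every
$P\colon\F_2^k\to\F$ of degree at most $D$ there is a function
$A\colon\F_2^k\times\F_2^{K'}\to\F$ such that, for every fixed $\alpha\in\F_2^k$
and $B\in\F_2^{K'}$, the function
\[
u\mapsto P(u+\alpha)-A\bigl(u,\,B+\Phi(u,\alpha)\bigr)
\]
has degree at most $\bigl(1-\frac1{128s}\bigr)D$.
\end{lemma}

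\subsection{The masked products}

Put $T=\lfloor D/(16s)\rfloor$, so that $T\ge D/(32s)$. Put
$w=\lceil4k/T\rceil$. Then $2^w\ge T$ and $w\le2^s-2$. The Reed--Solomon code of
length $T$ and dimension $\lceil T/4\rceil$ over $\F_{2^w}$ has at least $2^k$
codewords. It therefore gives a map
\[
\Gamma\colon\F_2^k\to(\F_2^w)^T
\]
under which distinct inputs agree in fewer than $T/4$ of the $T$ blocks. We call
the blocks of $\Gamma(\alpha)$ its \emph{labels}.

Next we assign labels to variables. Given $h\colon[k]\to[T]$ and
$S\subseteq[k]$, call $j\in[T]$ \emph{heavy} if $|S\cap h^{-1}(j)|\ge s$.

\begin{claim}\label{clm:hash}
There are $\Delta=O(\log k)$ maps $h_1,\dots,h_\Delta\colon[k]\to[T]$ such that
every $S$ with $|S|\ge D/2$ has at least $3T/4$ heavy indices under some $h_r$.
\end{claim}
\begin{proof}
Fix $S$, and choose $h$ uniformly at random. If fewer than $3T/4$ indices are
heavy, then some $J\subseteq[T]$ of size $\lceil T/4\rceil$ has
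$|S\cap h^{-1}(J)|<s|J|$. For a fixed $J$, this count is binomial with mean
$|S||J|/T$. The mean is at least $8s|J|$ and at least $|S|/4$. By the Chernoff
bound, the count falls below half its mean with probability at most
$e^{-|S|/32}$. There are at most $2^T\le2^{|S|/(8s)}\le e^{|S|/64}$ choices of
$J$. So $h$ fails for $S$ with probability at most $e^{-|S|/64}$.

Take $\Delta=\lceil64\ln(4k)\rceil$ independent maps. They all fail for $S$ with
probability at most $(4k)^{-|S|}$. The sum of this bound over all nonempty $S$ is
at most $1/3$.
\end{proof}

Index the coordinates of $\F_2^{K'}$ by triples
$(r,i,l)\in[\Delta]\times[k]\times[w]$. Then $K'=\Delta kw=O(k^2\log^2k/D)$.
Define
\[
\Phi(u,\alpha)_{r,i,l}=u_i\cdot\Gamma(\alpha)_{h_r(i),\,l}.
\]

\subsection{Removing one term}

Fix a set $S$ with $D/2\le|S|\le D$. Choose $r$ as in Claim~\ref{clm:hash}, and
let $J$ be the set of heavy indices. For each $j\in J$, choose
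$S_j\subseteq S\cap h_r^{-1}(j)$ of size $s$, and a basis $(\omega_i)_{i\in S_j}$
of $\F$ over $\F_2$. The sets $S_j$ are disjoint. Put
$S'=S\setminus\bigcup_jS_j$ and
\[
z_j(u)=\sum_{i\in S_j}\omega_iu_i,\qquad
\psi_S(u)=u_{S'}\prod_{j\in J}z_j(u)^{2^s-1}.
\]
We have $z_j^{2^s-1}=[z_j\ne0]=1+\prod_{i\in S_j}(1+u_i)$. Hence $\psi_S$ equals
$u_S$ plus terms of lower degree.

Each power $z_j^{2^a}$ is linear in $u$ on $\F_2^k$. An integer between $0$ and
$2^s-2$ has at most $s-1$ ones in binary. Therefore
\begin{equation}\label{eq:lowdeg}
\deg\bigl(z_j^{\,\nu}\bigr)\le s-1\qquad\text{for }0\le\nu\le2^s-2.
\end{equation}

\begin{claim}\label{clm:term}
For every $g\colon\F_2^k\to\F$ there is a function $A_S$ such that, for all fixed
$\alpha$ and $B$, the function
$u\mapsto A_S(u,B+\Phi(u,\alpha))-g(\alpha)\psi_S(u)$ has degree less than
$|S|-T/4$.
\end{claim}
\begin{proof}
Let $d=\lfloor T/4\rfloor$. Since $|J|\ge3T/4$, the restrictions
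$\Gamma(\alpha)|_J$ for distinct $\alpha$ differ in more than $T/2$ blocks. We
can thus define $G\colon(\F_2^w)^J\to\F$ as follows. Set $G(a)=g(\alpha)$ if $a$
differs from $\Gamma(\alpha)|_J$ in at most $d$ blocks. Set $G(a)=0$ if there is
no such $\alpha$.

Given $(u,V)\in\F_2^k\times\F_2^{K'}$, put
$v_{j,l}=\sum_{i\in S_j}\omega_iV_{r,i,l}$. For $j\in J$ and $a\in\F_2^w$, let
\[
\chi_{j,a}=z_j^{\,2^s-1-w}\prod_{l=1}^w\bigl(v_{j,l}+(1+a_l)z_j\bigr).
\]
Define
\[
A_S(u,V)=u_{S'}\sum_{(a_j)_{j\in J}}G\bigl((a_j)_{j\in J}\bigr)
\prod_{j\in J}\chi_{j,a_j}.
\]
For each $l$, the two possible factors in $\chi_{j,a}$ add up to $z_j$. So
\begin{equation}\label{eq:sumchi}
\sum_{a\in\F_2^w}\chi_{j,a}=z_j^{\,2^s-1}.
\end{equation}

Now fix $\alpha$ and $B$. Write $\gamma=\Gamma(\alpha)$, and substitute
$V=B+\Phi(u,\alpha)$. Then $v_{j,l}=b_{j,l}+\gamma_{j,l}z_j$, where
$b_{j,l}=\sum_{i\in S_j}\omega_iB_{r,i,l}$ does not depend on $u$. Thus
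$\chi_{j,a}$ is a polynomial in $z_j$ of degree at most $2^s-1$. Its coefficient
of $z_j^{2^s-1}$ is $\prod_l(\gamma_{j,l}+1+a_l)=[a=\gamma_j]$. Write
\[
\chi_{j,a}=[a=\gamma_j]\,z_j^{\,2^s-1}+\eps_{j,a}.
\]
By \eqref{eq:lowdeg}, each $\eps_{j,a}$ has degree at most $s-1$ in $u$. By
\eqref{eq:sumchi}, $\sum_a\eps_{j,a}=0$.

Expand $A_S$ according to the set $E$ of indices $j$ at which the summand
$\eps_{j,a_j}$ is chosen:
\[
A_S=\sum_{E\subseteq J}u_{S'}\prod_{j\in J\setminus E}z_j^{\,2^s-1}
\sum_{(a_j)_{j\in E}}G\bigl(\gamma|_{J\setminus E},(a_j)_{j\in E}\bigr)
\prod_{j\in E}\eps_{j,a_j}.
\]
There are three kinds of terms.
\begin{itemize}
\item The term $E=\varnothing$ equals $g(\alpha)\psi_S(u)$.
\item If $1\le|E|\le d$, every value of $G$ in the inner sum equals $g(\alpha)$.
The inner sum is then $g(\alpha)\prod_{j\in E}\sum_a\eps_{j,a}=0$.
\item If $|E|>d$, the term has degree at most $|S|-|E|<|S|-T/4$.\qedhere
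\end{itemize}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Each $\psi_S$ equals $u_S$ plus terms of lower degree. Eliminating monomials from
the top degree downward, we can therefore write
\[
P(u+\alpha)=\sum_{D/2\le|S|\le D}g_S(\alpha)\psi_S(u)
+(\text{terms of degree less than }D/2\text{ in }u)
\]
for some functions $g_S$. Let $A=\sum_SA_S$, where $A_S$ is given by
Claim~\ref{clm:term} for $g_S$. The difference in the lemma has degree at most
$\max\{D/2,\,D-T/4\}$, and $T/4\ge D/(128s)$.
\end{proof}

\subsection{Iterating the step}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
Let $D_0=k$ and $D_j=\lfloor(1-\frac1{128s})D_{j-1}\rfloor$. Let $t$ be the first
index with $D_t\le D$. Then $1\le t=O(s\log k)=O(\log^2k)$.

For $j\in[t]$, let $\Phi_j$ be the map of Lemma~\ref{lem:step} for the degree
bound $D_{j-1}>D$. Write $\rho_j=(\alpha,B)$, and define
\[
\pi_j(x,\rho_j)=\bigl(x+\alpha,\;B+\Phi_j(x+\alpha,\alpha)\bigr).
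\]
For fixed $x$ this is a permutation, since the first component determines
$\alpha$ and the second then determines $B$. Its length is
$K_j=O(k^2\log^2k/D)$.

Start from $f$, which has degree at most $D_0$. Suppose that
$P_{\rho_1,\dots,\rho_{j-1}}$ has been defined and has degree at most $D_{j-1}$.
Let $A_j(\rho_1,\dots,\rho_{j-1},\cdot)$ be the function that
Lemma~\ref{lem:step} provides for it, and put
\[
P_{\rho_1,\dots,\rho_j}(x)=P_{\rho_1,\dots,\rho_{j-1}}(x)
-A_j\bigl(\rho_1,\dots,\rho_{j-1},\pi_j(x,\rho_j)\bigr).
\]
By the lemma with $u=x+\alpha$, this function has degree at most $D_j$. Adding
the $t$ equations gives \eqref{eq:decomp}.
\end{proof}

\section{Searching a Corrupted Codeword}\label{sec:search}

Let $U$ be a finite word, and let $\xi\in\Z_{|U|}$ be an \emph{offset}. We say
that $c$ \emph{matches $(U,\xi)$ at $X$ to radius $r$} if
$c_{X+i}=U_{(\xi+i)\bmod|U|}$ for all $|i|\le r$.

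\subsection{Tags}

A tag is a periodic pattern whose contents can be read from almost any position
inside it.

\begin{definition}
Let $0<\theta\le1/100$. A \emph{$(w,Q,\theta)$ tag code} of length $L$ consists of
a map $W\colon\{0,1\}^w\to\{0,1\}^L$, a set of at least $0.999L$
\emph{admissible} offsets, and a randomized algorithm $\Read$ that makes at most
$Q$ queries. We require the following for every alignment, every
$\mu\in\{0,1\}^w$ and every $i\in[w]$. If $X$ is $\theta$-good, $\xi$ is
admissible, and $c$ matches $(W(\mu),\xi)$ at $X$ to radius $2L$, then
$\Read^y(\varphi(X),i)=\mu_i$ with probability at least $2/3$.
\end{definition}

\begin{lemma}\label{lem:base}
For every $w\ge1$ there is a $(w,100w,1/100)$ tag code of length $L=100w$. All
its offsets are admissible, and its reader deterministically returns the whole of
$\mu$.
\end{lemma}
\begin{proof}
Choose the words $W(\mu)$ independently and uniformly. Two words of length $L$ at
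edit distance at most $L/25$ have a common subsequence of length $L-L/50$. For
two independent uniform words, this has probability at most
$\binom{L}{L/50}^22^{-(L-L/50)}\le2^{-L/2}$. Since $2^{2w}L^22^{-L/2}<1$, we may
fix $W$ so that cyclic shifts of $W(\mu)$ and $W(\mu')$ have edit distance more
than $L/25$ whenever $\mu\ne\mu'$.

Given $p=\varphi(X)$, the reader queries $y[p,p+L)$. By \eqref{eq:align} and
Lemma~\ref{lem:good}(1), this word is within edit distance $2L/100$ of
$c[X,X+L)$, which is a cyclic shift of $W(\mu)$. This determines $\mu$.
\end{proof}

\subsection{Arrays}

Fix the constants $C=2^{15}$ and $H=4000$. Let $Z$ be an array with entries
$Z(0),\dots,Z(N-1)\in\{0,1\}^b$, where $N\ge4$ is a power of two. Let $W$ be a
$(w,Q,\theta)$ tag code of length $L$, where $w=\log(CN)+b$.

The word $\Arr(Z)$ is the concatenation of \emph{slots} numbered
$a=0,\dots,CN-1$. Slot $a$ consists of $H$ copies of
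$W(a,Z(\lfloor a/C\rfloor))$, with $a$ written in binary. Each entry thus occupies
$C$ consecutive slots. Put
\[
\Lambda=HL,\qquad\Pi=CN\Lambda,\qquad R_*=1000\Lambda.
\]
A slot has length $\Lambda$, and $\Arr(Z)$ has length $\Pi$. Note that
$R_*\le\Pi/100$.

An offset of $\Arr(Z)$ is \emph{readable} if it is an admissible offset in one of
the copies $3,\dots,H-2$ of its slot. At least a $0.99$ fraction of each slot is
readable. An offset is \emph{central} if it lies in the middle half of the
$C\Lambda$ offsets of an entry.

\begin{lemma}[Search]\label{lem:search}
Let $\theta'=\theta/1000$. There is a randomized algorithm
$\Fetch^y(\xi,p,R,\eta)$, independent of the contents of $Z$, with the following
property. Let $R$ be an integer with $R_*\le R\le\Pi/100$. Suppose that
\begin{itemize}
\item $X$ is $\theta'$-good and $|p-\varphi(X)|\le R$, and
\item $\xi$ is central and $c$ matches $(\Arr(Z),\xi)$ at $X$ to radius $3R$.
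\end{itemize}
Then, with probability at least $1-\eta$, the algorithm returns the value of the
entry containing $\xi$ and a position $p'$ with $|p'-\varphi(X)|\le R_*$. It
always makes $O(Q\ell\log(\ell/\eta))$ queries, where $\ell=b+\log(R/\Lambda)$.
\end{lemma}

\begin{proof}
Call $\widetilde X$ \emph{useful} if $|\widetilde X-X|\le2R$, the position
$\widetilde X$ is $\theta$-good, and its offset $\xi+\widetilde X-X$ is readable.
For a useful position, $\Read^y(\varphi(\widetilde X),\cdot)$ returns any
requested bit of the tag in its slot with probability at least $2/3$.

\medskip\noindent\emph{Sampling.}
We claim that a uniform $\widetilde p\in[p-R,p+R]$ equals $\varphi(\widetilde X)$
for a useful $\widetilde X$ with probability at least $0.9$.

Let $I$ be the set of integers within $0.99R$ of $X+p-\varphi(X)$. Its elements
are within $2R$ of $X$. By Lemma~\ref{lem:good}(1), their images are within
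$0.99R+2\theta'R\le R$ of $p$. We have $|I|\ge1.98R-1$. At most
$0.01(|I|+2\Lambda)\le0.021R$ elements of $I$ have unreadable offsets. By
Lemma~\ref{lem:good}(2), at most $0.024R$ are $\theta$-bad. So at least
$0.9(2R+1)$ elements of $I$ are useful, and their images are distinct. This
proves the claim.

\medskip\noindent\emph{Shrinking the radius.}
Choose $j\ge0$ with $R/200<2^j\Lambda\le R/100$, and put $M=2^{j+11}\Lambda$.
Then $10R<M<\Pi$, and $M$ divides $\Pi$.

A \emph{trial} samples $\widetilde p$ and reads bits $j,\dots,j+10$ of the slot
number there, where bit $0$ is the least significant. Each bit is the majority of
a constant number of calls to $\Read$. With probability at least $0.8$, we have
$\widetilde p=\varphi(\widetilde X)$ for a useful $\widetilde X$ and all $11$ bits
are correct. In that case the number $\widetilde a$ formed by these bits
satisfies
\[
\xi+\widetilde X-X\equiv\widetilde a\,2^j\Lambda+\sigma\pmod M
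\qquad\text{for some }0\le\sigma<2^j\Lambda.
\]
Let $\tau$ be the residue of $\xi-\widetilde a\,2^j\Lambda$ modulo $M$ of least
absolute value. Since $|X-\widetilde X+\sigma|\le2.01R<M/2$, we get
$\tau=X-\widetilde X+\sigma$. The trial outputs $\widetilde p+\tau$. By
Lemma~\ref{lem:good}(1),
\[
|\widetilde p+\tau-\varphi(X)|\le2\theta'R+R/100\le R/2.
\]
The median of $O(\log(\ell/\eta))$ independent trials satisfies the same bound,
except with probability $\eta/(2\ell)$. Replace $p$ by this median and $R$ by
$\max\{R_*,\lceil R/2\rceil\}$. The hypotheses of the lemma still hold. After at
most $\ell$ rounds we have $R=R_*$, and we set $p'=p$.

\medskip\noindent\emph{Reading the entry.}
Now useful positions are within $2R_*<C\Lambda/4$ of $X$. As $\xi$ is central,
they belong to the same entry as $\xi$. Sampling $\widetilde p$ and calling
$\Read$ therefore returns any requested bit of this entry with probability at
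least $0.9\cdot\frac23=0.6$. For each of the $b\le\ell$ bits, take the majority of
$O(\log(\ell/\eta))$ such attempts. A union bound finishes the proof.
\end{proof}

\subsection{Tags that can be read locally}

With the tags of Lemma~\ref{lem:base}, every probe of a search reads an entire
address. We avoid this by making each tag an array that holds a Reed--Muller
codeword.

\begin{lemma}\label{lem:fast}
There is an absolute constant $\theta>0$ such that, for all large $w$, there is a
$(w,(\log w)^{O(1)},\theta)$ tag code of length $2^{O(\log w\log\log w)}$.
\end{lemma}

\begin{proof}
Let $r=\lceil\log w\rceil$, and let $\F'$ be a field of characteristic two with
$2r<|\F'|\le4r$. Pad $\mu$ with zeros and view it as a function on $\F_2^r$. Let
$Z$ list the values of its multilinear extension at all $N=|\F'|^r$ points.
Define $W(\mu)=\Arr(Z)$, using the tags of Lemma~\ref{lem:base} for strings of
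$O(r\log r)$ bits. Its length is $\Pi=2^{O(r\log r)}$.

Declare the readable offsets of $\Arr(Z)$ admissible. They form a $1-4/H=0.999$
fraction of all offsets. Lemma~\ref{lem:search} applies to this array with
$\theta'=10^{-5}$. Put $\theta=10^{-8}$.

Suppose that $X$ is $\theta$-good, and that $c$ matches $W(\mu)$ at $X$ to radius
$2\Pi$ with an admissible offset. We are given $p=\varphi(X)$. First read the
slot number $a$ at $p$, using Lemma~\ref{lem:base}. This slot begins at a
position $X_0\in(X-\Lambda,X]$.

To look up an entry, choose a uniform central offset $\xi$ of that entry. Put
$\tau=(\xi-a\Lambda)\bmod\Pi$, and call
\[
\Fetch^y(\xi,\;p+\tau,\;\lfloor\Pi/100\rfloor,\;0.01).
\]
The target position $X_0+\tau$ has offset $\xi$ and is within $\Pi$ of $X$. By
Lemma~\ref{lem:good}(1),
\[
|p+\tau-\varphi(X_0+\tau)|\le\Lambda+\theta\Pi\le\lfloor\Pi/100\rfloor.
\]
So the hypotheses of Lemma~\ref{lem:search} hold whenever the target is
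$\theta'$-good.

If the entry is uniformly distributed, the target is uniform on a set of $\Pi/2$
positions. By Lemma~\ref{lem:good}(2), it is then $\theta'$-bad with probability
at most $24\theta/\theta'=0.024$. The lookup thus fails with probability at most
$0.034$.

To read $\mu_i$, apply Lemma~\ref{lem:line} with degree bound $r$. By Markov's
inequality, a quarter or more of the $2r$ lookups fail with probability at most
$4\cdot0.034<1/3$. Each lookup makes $r^{O(1)}$ queries.
\end{proof}

\section{The Code and Its Decoder}\label{sec:code}

We now prove Theorem~\ref{thm:tradeoff}. Pad the message and view it as a
function $f\colon\F_2^k\to\F_2\subseteq\F$. For large $k$ we have
$D\ge\sqrt k\ge16s$, so Theorem~\ref{thm:decomp} applies. We identify $\F_2^K$
with $\F_2^{K_1}\times\dots\times\F_2^{K_t}$. For $a\in\F_2^K$, we write $A_j(a)$
for the value of $A_j$ on the first $j$ components of $a$.

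\subsection{The encoder}

The array $Z$ is indexed by tuples
\[
(a^1,\dots,a^t,\zeta)\in(\F_2^K)^t\times\F^k,
\]
in lexicographic order, with $\zeta$ least significant. The entry at this index
consists of
\[
A_j(a^i)\ \text{ for all }i,j\in[t],\qquad\text{and}\qquad P_{a^1}(\zeta).
\]
The $t$ independent addresses $a^i$ will let us read all $t$ of the values $A_j$
reliably at a constant error rate.

An entry has $b=(t^2+1)s=\tO(1)$ bits. There are $N=2^{tK+sk}$ entries, so
$\log N=\tO(k^2/D)$. Use the tag code of Lemma~\ref{lem:fast} with
$w=\log(CN)+b=k^{O(1)}$. It has $Q=\tO(1)$ and length $2^{\tO(1)}$. Define
\[
\Enc(f)=\Arr(Z).
\]
Then $m=\Pi$ and $\log m=\tO(k^2/D)$.

Let $\theta$ be the constant of Lemma~\ref{lem:fast}. Put $\theta'=\theta/1000$,
$\delta=10^{-6}\theta'$ and $\eta=10^{-4}$.

\subsection{The decoder}

A \emph{global lookup} of an entry chooses a uniform central offset $X\in[0,m)$
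of that entry and calls $\Fetch^y(X,X,\lfloor m/100\rfloor,\eta)$. To decode
$f(x)$, choose $\rho\in\F_2^K$ uniformly and proceed as follows.

\begin{description}
\item[Step 1.] For each $j\in[t]$, let $a(j)$ be obtained from $\rho$ by
replacing $\rho_j$ with $\pi_j(x,\rho_j)$. Repeat the following trial
$O(\log(2t))$ times. Choose $i\in[t]$ uniformly, set $a^i=a(j)$, and choose the
rest of the index uniformly. Look up this entry globally, and record its value of
$A_j(a^i)$. Keep the most frequent recorded value.

\item[Step 2.] Set $a^1=\rho$, and choose $a^2,\dots,a^t$ and $\zeta_0$
uniformly. Look up $(a^1,\dots,a^t,\zeta_0)$ globally. Let $X_0$ be the offset
chosen by this lookup, and let $p_0$ be the position it returns.

\item[Step 3.] Choose $v\in\F^k$ uniformly, and put $R_1=|\F|^kC\Lambda$. For
each $l\in[2D]$, choose a uniform central offset $X_l\in[0,m)$ of the entry
$(a^1,\dots,a^t,x+\lambda_lv)$, and call
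\[
\Fetch^y(X_l,\;p_0+X_l-X_0,\;R_1,\;\eta).
\]
Decode $P_\rho(x)$ from the results by Lemma~\ref{lem:line}. That lemma applies
because $|\F|\ge8k>2D$.

\item[Step 4.] Output the sum of the $t$ values from Step 1 and the value from
Step 3. If the sum is not a bit, output $0$.
\end{description}

\subsection{Analysis}

Fix $y$ with $\ED(\Enc(f),y)\le2\delta m$, and fix an alignment satisfying
\eqref{eq:periodic}. For each entry, let $\beta\in[0,1]$ be the fraction of its
central positions in $[0,m)$ that are $\theta'$-bad. Half of all positions are
central. So Lemma~\ref{lem:good}(3) gives, for a uniform entry,
\begin{equation}\label{eq:beta}
\E[\beta]\le72\delta/\theta'\le10^{-4}.
\end{equation}
For $0\le X<m$, the periodic word $c$ matches $(\Arr(Z),X)$ at $X$ to every
radius. Also $|\varphi(X)-X|\le2\delta m\le\lfloor m/100\rfloor$. By
Lemma~\ref{lem:search}, a global lookup therefore chooses a $\theta'$-good
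position and succeeds, except with probability $\beta+\eta$.

\begin{claim}\label{clm:step1}
With probability at least $0.98$, Step 1 obtains $A_j(a(j))$ for every
$j\in[t]$.
\end{claim}
\begin{proof}
For $a\in\F_2^K$, put
\[
\beta_i(a)=\E[\beta\mid a^i=a]-\E[\beta],\qquad
\bar\beta(a)=\E[\beta]+\frac1t\sum_{i=1}^t\beta_i(a).
\]
A trial for $j$ fails with probability at most $\bar\beta(a(j))+\eta$.

The functions $\beta_i(a^i)$ are the projections of $\beta$ onto mutually
orthogonal subspaces, namely the mean-zero functions of $a^i$. By Bessel's
inequality and \eqref{eq:beta},
\[
\sum_{i=1}^t\E[\beta_i^2]\le\E[\beta^2]\le10^{-4}.
\]
By convexity, $\bar\beta$ has variance at most $10^{-4}/t$. Chebyshev's
inequality now gives $\Pr_a[\bar\beta(a)>1/4]\le1/(100t)$.

Each $a(j)$ is uniform, because $\pi_j(x,\cdot)$ is a permutation. So with
probability at least $0.99$, all $j$ satisfy $\bar\beta(a(j))\le1/4$. Fix such a
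$\rho$. The trials are then independent, and each is correct with probability at
least $0.74$. With $O(\log(2t))$ trials, the majority for a given $j$ is correct
except with probability $1/(100t)$.
\end{proof}

\begin{claim}\label{clm:step3}
With probability at least $0.999$, Step 3 obtains $P_\rho(x)$.
\end{claim}
\begin{proof}
Let $\mathcal E$ be the event that $X_0$ is $\theta'$-good and
$|p_0-\varphi(X_0)|\le R_*$. The entry in Step 2 is uniform, so
$\Pr[\overline{\mathcal E}]\le2\cdot10^{-4}$.

The entries with a given prefix $(a^1,\dots,a^t)$ occupy an interval of length
$R_1$. Hence $|X_l-X_0|<R_1$. On the event $\mathcal E$,
Lemma~\ref{lem:good}(1) gives
\[
|p_0+X_l-X_0-\varphi(X_l)|\le R_*+\theta'R_1\le R_1.
\]
Also $R_*\le R_1=m/2^{tK}\le m/100$. So Lemma~\ref{lem:search} applies to the
$l$-th call whenever $\mathcal E$ holds and $X_l$ is $\theta'$-good.

The entry of the $l$-th call is uniform. By \eqref{eq:beta}, the probability that
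$\mathcal E$ holds and this call returns a wrong value is at most
$10^{-4}+\eta=2\cdot10^{-4}$. By Markov's inequality, the probability that
$\mathcal E$ holds and a quarter or more of the calls are wrong is at most
$8\cdot10^{-4}$. Lemma~\ref{lem:line} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
By Claims~\ref{clm:step1} and~\ref{clm:step3} and identity \eqref{eq:decomp}, the
decoder outputs $f(x)$ with probability at least $0.97\ge\frac12+\frac25$.

It remains to count queries. Steps 1 and 2 make $O(t\log(2t))=\tO(1)$ global
lookups. By Lemma~\ref{lem:search}, each costs $\tO(\log N)=\tO(k^2/D)$ queries.
Step 3 makes $2D$ calls with $\log(R_1/\Lambda)=sk+O(1)$, and each costs
$\tO(k)$ queries. The total is $\tO(k^2/D+kD)$. This is $\tO(kD)$, because
$D\ge\sqrt k$.
\end{proof}

\begin{thebibliography}{BCG{\etalchar{+}}21}
\providecommand{\etalchar}[1]{$^{#1}$}

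\bibitem[BBG$^+$20]{BBGKZ20}
A.~R. Block, J.~Blocki, E.~Grigorescu, S.~Kulkarni and M.~Zhu.
Locally decodable/correctable codes for insertions and deletions.
In \emph{FSTTCS}, 2020. arXiv:2010.11989.

\bibitem[BCG$^+$21]{BCGLZZ21}
J.~Blocki, K.~Cheng, E.~Grigorescu, X.~Li, Y.~Zheng and M.~Zhu.
Exponential lower bounds for locally decodable and correctable codes for
insertions and deletions. In \emph{FOCS}, 2021.

\bibitem[BF90]{BF90}
D.~Beaver and J.~Feigenbaum.
Hiding instances in multioracle queries. In \emph{STACS}, 1990.

\bibitem[BPP26]{BPP26}
M.~Ball, V.~Podolskii and M.~Prior.
Quasipolynomial-size private simultaneous messages, improved PIR and LDC.
arXiv:2612.15483, 2026.

\bibitem[BY76]{BY76}
J.~L. Bentley and A.~C. Yao.
An almost optimal algorithm for unbounded searching.
\emph{Information Processing Letters}, 1976.

\bibitem[BZ25]{BZ25}
J.~Blocki and J.~Zhang.
Amortized locally decodable codes for insertions and deletions.
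In \emph{ITC}, 2025. arXiv:2507.03141.

\bibitem[Efr12]{Efr12}
K.~Efremenko.
3-query locally decodable codes of subexponential length.
\emph{SIAM Journal on Computing}, 2012.

\bibitem[EGS75]{EGS75}
P.~Erd\H{o}s, R.~L. Graham and E.~Szemer\'edi.
On sparse graphs with dense long paths.
\emph{Computers and Mathematics with Applications}, 1975.

\bibitem[Gup24]{Gup24}
M.~Gupta.
Constant query local decoding against deletions is impossible.
In \emph{STOC}, 2024. arXiv:2311.08399.

\bibitem[IJKW10]{IJKW10}
R.~Impagliazzo, R.~Jaiswal, V.~Kabanets and A.~Wigderson.
Uniform direct product theorems: simplified, optimized, and derandomized.
\emph{SIAM Journal on Computing}, 2010.

\bibitem[KT00]{KT00}
J.~Katz and L.~Trevisan.
On the efficiency of local decoding procedures for error-correcting codes.
In \emph{STOC}, 2000.

\bibitem[Lev66]{Lev66}
V.~I. Levenshtein.
Binary codes capable of correcting deletions, insertions and reversals.
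\emph{Soviet Physics Doklady}, 1966.

\bibitem[OP15]{OP15}
R.~Ostrovsky and A.~Paskin-Cherniavsky.
Locally decodable codes for edit distance. In \emph{ICITS}, 2015.

\bibitem[SZ99]{SZ99}
L.~J. Schulman and D.~Zuckerman.
Asymptotically good codes correcting insertions, deletions, and transpositions.
\emph{IEEE Transactions on Information Theory}, 1999.

\bibitem[Yek08]{Yek08}
S.~Yekhanin.
Towards 3-query locally decodable codes of subexponential length.
\emph{Journal of the ACM}, 2008.

\bibitem[Yek12]{Yek12}
S.~Yekhanin.
Locally decodable codes.
\emph{Foundations and Trends in Theoretical Computer Science}, 2012.

\end{thebibliography}

\end{document}
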